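\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}
\newcommand{\Hq}{\mathcal H_q}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{A Short Proof of Tong's Spectrum for Rosen Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraaikamp, Schmidt and Smeets bounded the minimum of a block of
consecutive approximation coefficients of a Rosen continued fraction by
following regions in the natural extension. We prove their theorem, for
even and odd indices, by iterating increasing functions of one variable.
The argument gives the optimal constants in closed form and shows that
the blocks can be shortened by one term. It also corrects the claim of
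optimality for the indices $4$ and $5$.
\end{abstract}
\maketitle

\section{Introduction}

Let $p_n/q_n$ be the convergents of the regular continued fraction of an
irrational number $x$. Their quality is measured by the numbers
$\theta_n=q_n^2|x-p_n/q_n|$, and a classical theorem says that these
cannot stay large for long.

\begin{Theorem}[Borel \cite{Bo}]
Of any three consecutive $\theta_n$, at least one is less than
$1/\sqrt5$. No smaller constant works for all $x$.
\end{Theorem}

The nearest integer continued fraction skips some of the convergents.
For its coefficients $\vartheta_n$, Borel's constant is reached only in
the limit of long blocks.

\begin{Theorem}[Tong \cite{T1,T2}]
Let $k\ge1$. Of any $k+2$ consecutive $\vartheta_n$, at least one is
less than
\[
\frac1{\sqrt5}+\frac1{\sqrt5}\Bigl(\frac{3-\sqrt5}{2}\Bigr)^{2k+3}.
\]
No smaller constant works for all $x$.
\end{Theorem}

Hartono and Kraaikamp \cite{HK} derived this from the natural extension.
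Kraaikamp, Schmidt and Smeets \cite{KSS} then carried that method over
to the Rosen fractions, whose partial quotients are multiples of
$\lambda=2\cos(\pi/q)$. Their main theorem concerns the coefficients
$\Theta_n$ of a $G_q$-irrational number; see Section~\ref{sec:rosen} for
the definitions. For $q=2p\ge4$ and $n,k\ge1$ it asserts that
\begin{equation}\label{eq:KSS}
\min\{\Theta_{n-1},\dots,\Theta_{n+k(p-1)}\}
<\frac{-\tau_{k-1}}{1+(\lambda-1)\tau_{k-1}},
\end{equation}
and that the constant is optimal. The $\tau_k$ are finite continued
fractions, which we recall in Section~\ref{sec:compare-even}. The proof
starts from the planar domain of the natural extension, determined in
\cite{BKS} (see also \cite{N}). It cuts out the part where two
consecutive coefficients are large, subdivides this part along several
curves, follows the pieces under iteration, and maximizes over what
remains. Kraaikamp and Smeets \cite{KS} treated the $\alpha$-Rosen
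fractions in the same way.

We give a direct proof of a more precise statement. Call $C$ the
\emph{Tong constant for length $N$} if every block of $N$ consecutive
terms of $\Theta_0,\Theta_1,\dots$ has minimum less than $C$, for every
$G_q$-irrational, and no smaller number has this property.

\begin{Theorem}\label{th:even}
Let $q=2p\ge4$ and $k\ge1$. For $k(p-1)<N\le(k+1)(p-1)$, the Tong
constant for length $N$ is
\[
C_k=\frac12+\frac12\Bigl(\frac{2-\lambda}{2+\lambda}\Bigr)^{k}.
\]
\end{Theorem}

We shall see that $C_k$ equals the right-hand side of \eqref{eq:KSS}.
The case $N=k(p-1)+2$ therefore gives \eqref{eq:KSS} for every even
$q\ge4$, and its optimality for $q\ge6$. For $q=4$ the optimality
asserted in \cite{KSS} fails, and the correct constant is $C_{k+1}$.
Theorem~\ref{th:even} is proved in Section~\ref{sec:even}. In
Section~\ref{sec:odd} we give a complete proof for odd $q\ge5$, where
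\cite{KSS} argues by analogy. There $q=5$ is a similar exception.

The idea is to write $1/\Theta_{m-1}=y_m+z_m$ at suitable indices $m$,
where $y_m$ comes from the past of the expansion and $z_m$ from its
future. The same increasing maps carry $y$ forwards and $z$ backwards,
so each summand is bounded below by an induction. We use neither the
natural extension nor any result of \cite{KSS} or \cite{BKS}.

Several ingredients have earlier sources. Lehner \cite{L1,L2} used the
splitting into past and future to study the Hurwitz constants of the
Hecke groups. The restrictions on runs of the digit $1$ go back to Rosen
\cite{R}, and Lemma~\ref{lem:sign} is a variant of Vahlen's theorem
\cite{V}. Sine formulas such as \eqref{eq:P} are standard for Hecke
groups; see for instance \cite{KS,LL}. Our lower bounds for $y_m$
correspond to heights of the domain in \cite{BKS}, and the digit strings
in our extremal examples are those of \cite{KSS}.

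\section{Rosen continued fractions}\label{sec:rosen}

Fix $q\ge4$, so that $\sqrt2\le\lambda<2$. After subtracting a multiple
of $\lambda$ we may take $x\in[-\lambda/2,\lambda/2)$. Put $t_0=x$ and,
as long as $t_{n-1}\neq0$, define
\begin{equation}\label{eq:t}
\varepsilon_n=\operatorname{sgn}t_{n-1},\qquad
\frac1{|t_{n-1}|}=r_n\lambda+t_n,\qquad
r_n\in\{1,2,\dots\},\quad -\frac\lambda2\le t_n<\frac\lambda2 .
\end{equation}
The pairs $(\varepsilon_n:r_n)$ are the digits of the Rosen expansion
\cite{R}. We always assume that $x$ is \emph{$G_q$-irrational}, meaning
that no $t_n$ vanishes. This excludes only countably many $x$.

The numerators and denominators of the convergents $R_n/S_n$ satisfy
$X_n=r_n\lambda X_{n-1}+\varepsilon_nX_{n-2}$, with $R_{-1}=S_0=1$ and
$R_0=S_{-1}=0$. Set $\Theta_n=S_n^2|x-R_n/S_n|$ and $v_n=S_{n-1}/S_n$.
Then
\begin{equation}\label{eq:v}
v_0=0,\qquad \frac1{v_n}=r_n\lambda+\varepsilon_nv_{n-1}.
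\end{equation}
The $v_n$ and $S_n$ with $n\ge1$ are positive; the proof of
Lemma~\ref{lem:gap} derives this well-known fact from \eqref{eq:t} and
\eqref{eq:v}. By induction,
$x=(R_n+t_nR_{n-1})/(S_n+t_nS_{n-1})$, the denominator equals
$1/|t_0\cdots t_{n-1}|$, and $|R_nS_{n-1}-R_{n-1}S_n|=1$. This gives the
usual formula
\begin{equation}\label{eq:theta}
\frac1{\Theta_{n-1}}=\frac1{v_n}+t_n
=\frac1{|t_{n-1}|}+\varepsilon_nv_{n-1}\qquad(n\ge1).
\end{equation}

Put $\Hq=1/2$ for even $q$ and $\Hq=1/\sqrt{4+(2-\lambda)^2}$ for odd
$q$. These are the Hurwitz constants of Haas and Series \cite{HS},
although we use them only as notation. The first lemma allows us to
restrict attention to negative $t_n$.

\begin{Lemma}\label{lem:sign}
If $n\ge1$ and $t_n>0$, then $\min\{\Theta_{n-1},\Theta_n\}<\Hq$.
\end{Lemma}

\begin{proof}
By \eqref{eq:theta}, the reciprocals of the two coefficients are
$t_n+1/v_n$ and $v_n+1/t_n$. According as $v_n\le t_n$ or $v_n\ge t_n$,
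the first or the second is at least
\[
t_n+\frac1{t_n}>\frac\lambda2+\frac2\lambda
=\sqrt{4+\Bigl(\frac2\lambda-\frac\lambda2\Bigr)^2}.
\]
This exceeds $1/\Hq$, because $2/\lambda-\lambda/2>2-\lambda>0$.
\end{proof}

Define M\"obius maps by $P_0(w)=\lambda+w$ and
$P_j(w)=\lambda-1/P_{j-1}(w)$. The numbers $B_j=\sin(j\pi/q)$ satisfy
$B_{j+1}=\lambda B_j-B_{j-1}$, so
\begin{equation}\label{eq:P}
P_j(w)=\frac{B_{j+1}w+B_{j+2}}{B_jw+B_{j+1}}.
\end{equation}
Let $d=\lceil q/2\rceil-1$. For $1\le j\le d$ the four coefficients are
positive and the determinant is $B_1^2$. Hence $P_j$ is positive and
strictly increasing on $[0,\infty]$. Since $P_j(\infty)=P_{j-1}(0)$, the
images of $(0,\infty)$ under $P_1,\dots,P_d$ are disjoint intervals,
arranged from right to left. Finally,
\begin{equation}\label{eq:Pd}
P_d(0)=\cos\frac\pi q+\sin\frac\pi q\,\cot\frac{(d+1)\pi}{q}
\le\frac\lambda2 .
\end{equation}

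\begin{Definition}
An index $n\ge1$ is \emph{unmarked} if $r_n=1$ and $t_n<0$. All other
indices, including $0$, are \emph{marked}. A \emph{gap} is the
difference between two consecutive marked indices. For all $n$ and all
marked $m$, put
\[
z_n=\lambda-|t_n|,\qquad
y_m=\begin{cases}1/v_m-\lambda&\text{if $m\ge1$ and $t_m<0$,}\\
\infty&\text{otherwise.}\end{cases}
\]
\end{Definition}

Thus $\lambda/2\le z_n<\lambda$, and \eqref{eq:theta} becomes
\begin{equation}\label{eq:sum}
\frac1{\Theta_{m-1}}=y_m+z_m
\qquad\text{for marked $m\ge1$ with $t_m<0$.}
\end{equation}

\begin{Lemma}\label{lem:gap}
Let $m$ be marked. Then $y_m>0$, and there is a next marked index
$m'=m+j$, with $j\le d$. Moreover:
\begin{enumerate}
\item[(i)] $z_m=P_j(w)$, where $w=(r_{m'}-1)\lambda+t_{m'}>0$;
\item[(ii)] if $t_{m'}<0$, then
$y_{m'}\ge P_j(y_m)+(r_{m'}-2)\lambda$, with equality if also $t_m<0$.
\end{enumerate}
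\end{Lemma}

\begin{proof}
Write $U(s)=\lambda-1/s$, which is increasing for $s>0$. Put
$u_n=\lambda+\varepsilon_nv_{n-1}$, so that
$1/v_n=(r_n-1)\lambda+u_n$. At an unmarked index $n$, the recursions
\eqref{eq:t} and \eqref{eq:v} read
\[
z_{n-1}=U(z_n),\qquad u_{n+1}=U(u_n).
\]
If $m+1,\dots,m+d$ were all unmarked, then $z_{m+d}<\lambda=P_0(0)$
would give $z_m<P_d(0)$. By \eqref{eq:Pd} this contradicts
$z_m\ge\lambda/2$. So $j\le d$. We have $w>0$ because $m'$ is marked,
and $z_{m'-1}=P_1(w)$ by \eqref{eq:t}. Applying $U$ another $j-1$ times
gives (i).

Assume inductively that $v_m\ge0$ and $y_m>0$, as is the case for $m=0$.
If $t_m<0$, then $u_{m+1}=\lambda-v_m=P_1(y_m)$. If $t_m>0$, then
$u_{m+1}\ge\lambda=P_1(y_m)$. Applying $U$, we get
$u_{m+i}\ge P_i(y_m)>0$ for $1\le i\le j$, with equality in the first
inequality if $t_m<0$. In particular $v_{m+1},\dots,v_{m'}$ are
positive. If $t_{m'}<0$, then $r_{m'}\ge2$ and
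$y_{m'}=u_{m'}+(r_{m'}-2)\lambda>0$; otherwise $y_{m'}=\infty$. This
proves (ii) and completes the induction.
\end{proof}

We use the lemma in two ways. First, if $t_{m'}<0$, then $r_{m'}\ge2$
and so $w\ge z_{m'}$. The ordering of the $P_i$ therefore shows that,
whenever $m'-m\le i\le d$,
\begin{equation}\label{eq:mono}
y_{m'}\ge P_i(y_m)\quad\text{always},\qquad
z_m\ge P_i(z_{m'})\quad\text{if } t_{m'}<0 .
\end{equation}
This will give the upper bounds. Second, since the images of the $P_i$
are disjoint, $z_m$ determines $j$ and $w$ in (i). So if $z_m=P_i(w)$
with $1\le i\le d$ and $0<w<\lambda$, then
\begin{equation}\label{eq:read}
m'=m+i,\qquad
(r_{m'},t_{m'})=\begin{cases}(1,\,w)&\text{if } w<\lambda/2,\\
(2,\,w-\lambda)&\text{if } w\ge\lambda/2,\end{cases}
\end{equation}
and in the second case $z_{m'}=w$. This will give the extremal examples.

\section{Tong's spectrum for even indices $q=2p$}\label{sec:even}

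Here $d=p-1$ and $B_{p-1}=B_{p+1}=\frac\lambda2B_p$. Writing $P=P_d$, we
obtain from \eqref{eq:P} that
\[
P(w)=\frac{2w+\lambda}{\lambda w+2},\qquad
\frac{1-P(w)}{1+P(w)}=\frac{2-\lambda}{2+\lambda}\cdot\frac{1-w}{1+w}.
\]
So $P(1)=1$, and the iterates $P^i(\infty)$ tend to $1$. The numbers
$\zeta_k=P^k(0)$ increase from $\zeta_1=\lambda/2$ towards $1$, and
\[
\frac1{1+\zeta_k}
=\frac12+\frac12\cdot\frac{1-\zeta_k}{1+\zeta_k}=C_k .
\]

\subsection{Proof of Theorem \ref{th:even}}
It suffices to prove the bound for $N=kd+1$ and its optimality for
$N=(k+1)d$.

\smallskip
\emph{The bound.} Consider $\Theta_{n-1},\dots,\Theta_{n+kd-1}$, where
$n\ge1$. By Lemma~\ref{lem:sign} we may assume that
$t_n,\dots,t_{n+kd-1}$ are negative. Gaps are at most $d$, so at least
$k$ of these $kd$ indices are marked. Let $m$ be the first of them.

Apply \eqref{eq:mono} with $i=d$ in both directions. Going forwards from
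$y_0=\infty$ and using $P(1)=1$, we get $y_m>1$. Going backwards from
the $k$th of the marked indices just found, where
$z\ge\lambda/2=\zeta_1$, we get $z_m\ge P^{k-1}(\zeta_1)=\zeta_k$.
By \eqref{eq:sum},
\[
\Theta_{m-1}=\frac1{y_m+z_m}<\frac1{1+\zeta_k}=C_k .
\]

\emph{Optimality.} For $K>k$ and $0<\delta<\lambda/2$, put
$x=P^K(\delta)-\lambda$. Since $\lambda/2<P^i(\delta)<1$ for $i\ge1$, we
have $-\lambda/2<x<0$ and $z_0=P^K(\delta)$. Avoiding countably many
$\delta$, we may assume that $x$ is $G_q$-irrational.

By \eqref{eq:read}, the first $K$ gaps equal $d$, all $t_n$ with $n<Kd$
are negative, $r_{id}=2$ for $0<i<K$, and $(r_{Kd},t_{Kd})=(1,\delta)$.
Consider the $(k+1)d$ coefficients $\Theta_{n-1}$ with
$(K-k-1)d<n\le Kd$, and let $K\to\infty$ and $\delta\to0$. If $n=(K-i)d$
with $1\le i\le k$, then \eqref{eq:read} and the case of equality in
Lemma~\ref{lem:gap}(ii) give
\[
\frac1{\Theta_{n-1}}=P^{K-i}(\infty)+P^i(\delta)
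\longrightarrow 1+\zeta_i\le1+\zeta_k .
\]
Every other $n$ in the range has digit $(-1:1)$, so
$1/\Theta_{n-1}\le\lambda+\delta$ by \eqref{eq:theta}. Since
$\lambda<1+\lambda/2\le1+\zeta_k$, the minimum of the block tends to
$C_k$. \qed

\subsection{The constants of Kraaikamp, Schmidt and Smeets}
\label{sec:compare-even}
In \cite{KSS} one has $\tau_0=-2/(3\lambda)=-1/(\lambda+\zeta_1)$, and
$\tau_k$ is obtained by placing the digits $(-1:2),(-1:1)^{p-2}$ in
front of the tail $\tau_{k-1}$. Here placing $(-1:r)$ in front of $t$
gives $-1/(r\lambda+t)$. By the definition of $P_j$, placing
$(-1:2),(-1:1)^{j-1}$ in front of a tail acts as
\begin{equation}\label{eq:prefix}
\frac{-1}{\lambda+w}\longmapsto\frac{-1}{\lambda+P_j(w)} .
\end{equation}
Hence $\tau_{k-1}=-1/(\lambda+\zeta_k)$, and the right-hand side of
\eqref{eq:KSS} is $1/(1+\zeta_k)=C_k$.

\begin{Example}
For $q=4$ and three consecutive coefficients, \eqref{eq:KSS} gives the
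bound $C_1=2-\sqrt2=0.5857\ldots$, whereas the Tong constant is
$C_2=9-6\sqrt2=0.5147\ldots$. The index $4$ is already treated
separately in \cite{KS} for $\alpha$-Rosen fractions with
$1/2<\alpha<1/\lambda$. Formally setting $\alpha=1/2$ in the constant
given there for length $k+2$ yields $C_{k+1}$.
\end{Example}

\section{Tong's spectrum for odd indices $q=2h+3$}\label{sec:odd}

Let $h\ge1$, so that $d=h+1$, and put $L=2h+1$. From $B_{h+1}=B_{h+2}$
and $B_h=B_{h+3}=(\lambda-1)B_{h+1}$ we get
\[
P_h(w)=\frac{w+1}{(\lambda-1)w+1},\qquad
P_{h+1}(w)=\frac{w+\lambda-1}{w+1}.
\]
In this section $P=P_{h+1}\circ P_h$ and $\zeta_k=P^k(0)$. Again
$\zeta_1=\lambda/2$.

Let $\rho>0$ and $-1/\rho$ be the roots of $s^2+(2-\lambda)s-1$; the
number $\rho$ is called $R$ in \cite{BKS,KSS}. Then
$\rho+1/\rho=1/\Hq$. Put $\eta=(1-\rho)/(\rho+\rho^2)$. Since
$1/\rho-\rho=2-\lambda$ lies between $0$ and $2/\lambda-\lambda/2$, we
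have
\[
\frac45<\frac\lambda2<\rho<1<\frac1\rho<\lambda,
\qquad\text{and hence}\qquad 0<\eta<\frac14<\rho^2 .
\]
Both roots satisfy $P_h(s)=1/s$ and $P_{h+1}(1/s)=s$. In particular
$P(\rho)=\rho$, so $\zeta_k<\rho$. For
$\alpha(w)=(\rho-w)/(w+1/\rho)$ and $\beta(w)=(1/\rho-w)/(w+\rho)$ it
also follows that
\begin{equation}\label{eq:conj}
\beta\circ P_h=\eta\rho^{-2}\,\alpha,\qquad
\alpha\circ P_{h+1}=\eta\rho^{2}\,\beta .
\end{equation}
Indeed, in each identity the two sides have the same zero and the same
pole, and they agree at $w=0$ and at $w=\infty$, respectively. As
$\alpha(0)=\rho^2$, we find $\alpha(\zeta_k)=\rho^2\eta^{2k}$ and
$\beta(P_h(\zeta_k))=\eta^{2k+1}$. The constants of the odd case are
\begin{align*}
C_k&:=\frac1{1/\rho+\zeta_k}=\Hq\,(1+\rho^2\eta^{2k}),\\
C_k'&:=\frac1{\rho+P_h(\zeta_k)}=\Hq\,(1+\eta^{2k+1}).
\end{align*}
They satisfy $1/\lambda>1/(\rho+1)=C_0'>C_1>C_1'>C_2>\dots>\Hq$.

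Call a gap \emph{long} if it equals $h+1$, and \emph{short} otherwise.
Since $P_h(0)=P_{h+1}(\infty)=1$, Lemma~\ref{lem:gap}(i) shows that
$z_m<1$ if the gap after $m$ is long, and $z_m>1$ if it is short. The
one new point in the odd case is that two long gaps in a row force a
small coefficient.

\begin{Lemma}\label{lem:past}
Let $m<m'$ be consecutive marked indices. Then $y_{m'}>\rho$. Moreover:
\begin{enumerate}
\item[(i)] if $m'-m$ is short, then $y_{m'}>1/\rho$;
\item[(ii)] if $m'-m$ and the next gap are both long, then
$y_{m'}>\rho+1/\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By induction, starting from $y_0=\infty$, we have $y_m>\rho$, and
$y_m>1/\rho$ if $m'-m$ is long. So \eqref{eq:mono} gives
$y_{m'}>P_h(\rho)=1/\rho$ if $m'-m$ is short, and
$y_{m'}>P_{h+1}(1/\rho)=\rho$ if it is long.

In (ii) we may assume $t_{m'}<0$, since otherwise $y_{m'}=\infty$. We
have $z_{m'}<1$, so $r_{m'}=2$ would give
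$z_m=P_{h+1}(z_{m'})<P_{h+1}(1)=\lambda/2$, which is impossible. Hence
$r_{m'}\ge3$, and Lemma~\ref{lem:gap}(ii) yields
$y_{m'}>\rho+\lambda>\rho+1/\rho$.
\end{proof}

\begin{Lemma}\label{lem:future}
Let $n,k\ge1$, and suppose that $\Theta_{n-1},\dots,\Theta_{n+kL-1}$ are
all at least $\Hq$. Then some marked index $m$ with $n\le m<n+L$ ends a
short gap and satisfies $z_m\ge\zeta_k$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:sign}, $t_i<0$ for $n\le i<n+kL$. By \eqref{eq:sum}
and Lemma~\ref{lem:past}(ii), no marked index in this range both ends
and begins a long gap. The first marked index from $n$ on is at most
$n+h$. If it ends a long gap, the next one is at most $n+2h$ and ends a
short gap. This provides $m$.

It remains to show, by induction on $l\ge1$, that $z_i\ge\zeta_l$ for
every marked $i\ge n$ with $i+(l-1)L<n+kL$; then take $i=m$ and $l=k$.
For $l=1$ this is $z_i\ge\lambda/2$. Let $l\ge2$, and let $i<i'<i''$ be
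consecutive marked indices. If $i'-i$ is short, then $z_i>1>\zeta_l$.
Otherwise $i''-i'$ is short, so $i''\le i+L$, and \eqref{eq:mono} gives
$z_i\ge P(z_{i''})\ge P(\zeta_{l-1})=\zeta_l$.
\end{proof}

\subsection{The spectrum for odd $q$}

\begin{Theorem}\label{th:odd}
Let $q=2h+3\ge5$ and $k\ge1$. The Tong constant for length $N$ is
\[
\begin{cases}
C_k=\Hq\,(1+\rho^2\eta^{2k})&\text{if } kL<N\le kL+h,\\
C_k'=\Hq\,(1+\eta^{2k+1})&\text{if } kL+h<N\le(k+1)L.
\end{cases}
\]
\end{Theorem}

\begin{proof}
\emph{The bounds.} Consider a block starting with $\Theta_{n-1}$. We may
assume that all its terms are at least $\Hq$, so that
$t_n,\dots,t_{n+N-2}$ are negative. If $N=kL+1$, take $m$ from
Lemma~\ref{lem:future}. By Lemma~\ref{lem:past}(i),
\[
1/\Theta_{m-1}=y_m+z_m>1/\rho+\zeta_k=1/C_k .
\]
If $N=kL+h+1$, apply Lemma~\ref{lem:future} with $n+h$ in place of $n$.
The marked index $i$ preceding $m$ satisfies $i\ge m-h\ge n$. By
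Lemma~\ref{lem:past} and \eqref{eq:mono},
\[
1/\Theta_{i-1}=y_i+z_i>\rho+P_h(\zeta_k)=1/C_k' .
\]

\emph{Optimality.} Take a $G_q$-irrational $x=P^K(\delta)-\lambda$ with
$K>k$ and $0<\delta<\lambda/2$. The numbers $P^{i+1}(\delta)$ and
$P_h(P^i(\delta))$, for $i\ge0$, lie between $\lambda/2$ and
$1/\rho<\lambda$. So $-\lambda/2<x<0$, and by \eqref{eq:read} the gaps
up to the index $KL$ are alternately $h+1$ and $h$. All $t_n$ with
$n<KL$ are negative, $r_m=2$ at the marked indices $0<m<KL$, and
$(r_{KL},t_{KL})=(1,\delta)$.

By Lemma~\ref{lem:gap}(ii), the $y_m$ at these indices arise from
$y_0=\infty$ by applying $P_{h+1}$ and $P_h$ in turn. By \eqref{eq:conj}
they approach $\rho$ at the ends of long gaps and $1/\rho$ at the ends
of short gaps. Thus, for fixed $i$, as $K\to\infty$ and $\delta\to0$,
\begin{align*}
z_m&=P^i(\delta),&\Theta_{m-1}&\to C_i
&&\text{for } m=(K-i)L,\ i\ge1,\\
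z_m&=P_h(P^i(\delta)),&\Theta_{m-1}&\to C_i'
&&\text{for } m=(K-i)L-h,\ i\ge0 .
\end{align*}
Every other index $1\le n\le KL$ has digit $(-1:1)$, so
$\Theta_{n-1}\ge1/(\lambda+\delta)$, which exceeds $C_0'$ for small
$\delta$. Consequently the minimum of the block of length $N$ ending
with $\Theta_{KL-1}$ tends to $C_k$ if $N=kL+h$, and to $C_k'$ if
$N=(k+1)L$.
\end{proof}

\subsection{The constants of Kraaikamp, Schmidt and Smeets for odd $q$}
The odd case of \cite{KSS} concerns blocks of length $kL+2$. There
$\tau_0=-2/(3\lambda)$, and $\tau_k$ is obtained by placing the digits
\[
(-1:2),\ (-1:1)^h,\ (-1:2),\ (-1:1)^{h-1}
\]
in front of $\tau_{k-1}$. By \eqref{eq:prefix} we again have
$\tau_{k-1}=-1/(\lambda+\zeta_k)$. Theorem~\ref{th:odd} therefore gives
\begin{equation}\label{eq:KSSodd}
\min\{\Theta_{n-1},\dots,\Theta_{n+k(2h+1)}\}
<C_k=\frac{-\tau_{k-1}}{1+(\lambda-1/\rho)\tau_{k-1}}
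\end{equation}
for all odd $q\ge5$, and shows that this constant is optimal for
$q\ge7$. For $q=5$ we have $kL+2>kL+h$, and the optimal constant is the
smaller number $C_k'$.

Section 4.2 of the arXiv version of \cite{KSS} has $\lambda-\rho$ in
place of $\lambda-1/\rho$. The resulting constant $1/(\rho+\zeta_k)$
exceeds $C_k$, so that inequality also follows from \eqref{eq:KSSodd}.
This appears to be a misprint: those constants tend to $1/(2\rho)$,
whereas the limit stated there is $\Hq$.

\begin{Example}
For $q=5$ one has $\mathcal H_5=0.4911\ldots$. The Tong constant is
$C_1=0.4955\ldots$ for length $4$, and $C_1'=0.4918\ldots$ for lengths
$5$ and $6$.
\end{Example}

\end{document}
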